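\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\bR{\mathbb R}
\def\bN{\mathbb N}
\def\bC{\mathbb C}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cM{\mathcal M}
\def\cT{\mathcal T}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Free pressure and its equilibrium tracial states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
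In two or more variables, every law of finite microstate free entropy is the
unique equilibrium tracial state of some potential for Hiai's free pressure,
and the Legendre transform is attained there and equals the free entropy. We
classify all sets of equilibrium tracial states. Uniqueness fails on an open
set of quadratic polynomials in sufficiently many variables, and every
nonempty compact semialgebraic set is homeomorphic to the set of pure phases
of a quartic polynomial.
\end{abstract}

\maketitle

\section*{Introduction}

Once entropy and pressure are known to be in Legendre duality, one wants to
know which states are equilibrium states and which of them can coexist. For
lattice systems these questions were studied by convexity methods in
\cite{Is,IP}. F.~Hiai \cite{Hi} brought the duality into free probability. He
defined a free pressure $\pi_R(h)$ for selfadjoint elements $h$ of
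$\cA_R^{(N)}=C([-R,R])^{\star N}$ and showed that its Legendre transform
$\eta_R$ dominates Voiculescu's free entropy $\chi$, with equality for free
tuples and for $R$-diagonal pairs. For a general tuple he recovered $\chi$ as
an infimum over the larger class of double-trace potentials
\cite[Theorem 6.4]{Hi}. He also raised the problem of the differentiability of
$\pi_R$, that is, of the uniqueness of equilibrium tracial states.

Ph.~Biane and Y.~Dabrowski \cite{BD} used the simplex structure of the trace
space to prove that another concave modification of $\chi$ agrees with $\chi$
at extremal traces, and they left the corresponding question for $\eta_R$
open. An orbital version of the duality is developed in \cite{HU}. Uniqueness
theorems are available near the Gaussian potential \cite{GM1}, under convexity
assumptions \cite{GS}, for certain models at low temperature \cite{GM2}, and
for generic potentials (\cite[\S3]{Hi}, \cite[\S7.4]{JLS}). In the other
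direction, symmetry breaking is familiar in the physics literature, both for
double-trace models (see \cite{DG}) and for commutator interactions
\cite{BHN}.

Our purpose is to determine all sets of equilibrium tracial states when
$N\ge2$, and then to see how much of their variety survives for polynomial
potentials. The first half rests on the observation that the sets
$\{\chi\ge-c\}$ are compact sets of extreme points of a simplex. On such a set
every continuous function is given by a single trace. The second half requires
explicit matrix models.

In Section 2 we show that the extremal equilibrium tracial states of $h$ are
the maximizers of $\chi(\mu)-\mu(h)$. We call them pure phases and write $K(h)$
for their set. In Section 3 we prove that a nonempty set $K$ is of the form
$K(h)$ if and only if it is compact and $\chi$ is finite and continuous on it.
We also compute the exact distance from any potential to $\{h:K(h)=K\}$. In
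particular,
$$
\chi(a_1,\dots,a_N)=\min_h\bigl\{\tau(h(a_1,\dots,a_N))+\pi_R(h)\bigr\}
$$
whenever the left side is finite and $\|a_i\|\le R$. Thus no freeness and no
double traces are needed, and the infimum is attained. It also follows that the
sets of equilibrium tracial states are, up to affine homeomorphism, exactly the
metrizable Bauer simplices, and that $\pi_R$ is non-differentiable at a dense
set of polynomials. Section 4 exhibits such polynomials in two variables. In
Section 5 we find, for large $N$, a nonempty open set of quadratic polynomials
at each of which $\pi_R$ is non-differentiable. Two variables and degree two
are each the least possible. Sections 6 and 7 prove a universality theorem: for
every nonempty compact semialgebraic set $\Omega\subset(-R,R)^k$ there is a
quartic polynomial $p$ such that $\mu\mapsto(\mu(X_1),\dots,\mu(X_k))$ is a
homeomorphism of $K(p)$ onto $\Omega$.

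\section{Preliminaries}

Fix $N\in\bN$ and $R>0$. Let $\cA=\cA_R^{(N)}$ be the universal unital
$C^*$-algebra generated by selfadjoint elements $X_1,\dots,X_N$ of norm at most
$R$. Let $\cT$ be its compact convex set of tracial states, with a metric
$\dist\le1$ inducing the weak* topology. Elements $h\in\cA^{sa}$ are called
{\it potentials}, and we put $\hat h(\mu):=\mu(h)$. A selfadjoint tuple $a$ in a
tracial $W^*$-probability space $(\cM,\tau)$, with $\|a_i\|\le R$, has a law
$\mu_a\in\cT$, and every element of $\cT$ is such a law. Traces on von Neumann
algebras are always faithful. On $M_n$ we use $\tr_n=n^{-1}\Tr$.

Let $\Lambda_n$ be the Lebesgue measure on $M_n^{sa}$ for the norm
$(\Tr A^2)^{1/2}$, and let $\lambda_n$ be the restriction of
$n^{Nn^2/2}\Lambda_n^{\otimes N}$ to the tuples with $\|A_i\|\le R$. For
$F\in C_\bR(\cT)$ and open $U\subset\cT$ set
\begin{align*}
\Pi(F)&:=\limsup_{n\to\infty}\frac1{n^2}\log\int e^{-n^2F(\mu_A)}\,d\lambda_n(A),\\
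v(U)&:=\limsup_{n\to\infty}\frac1{n^2}\log\lambda_n\{A:\mu_A\in U\}.
\end{align*}
Then $\chi_R(\mu)=\inf_{U\ni\mu}v(U)$, and $\chi=\sup_R\chi_R$. The quantities
of \cite{Hi} are
$$
\pi_R(h)=\Pi(\hat h),\qquad
\eta_R(\mu)=\inf_{h\in\cA^{sa}}\{\mu(h)+\pi_R(h)\},\qquad
\eta=\sup_R\eta_R,
$$
and, for $g\in(\cA\otimes_{\min}\cA)^{sa}$, the double-trace pressure
$\pi_R^{(2)}(g)=\Pi(F)$ with $F(\mu)=(\mu\otimes\mu)(g)$. One calls $\mu$ an
{\it equilibrium tracial state} of $h$ if the infimum defining $\eta_R(\mu)$ is
attained at $h$, that is, if
\begin{equation}\label{F-1.1}
\pi_R(h+h')\ge\pi_R(h)-\mu(h')\qquad\text{for all }h'\in\cA^{sa}.
\end{equation}
There is only one such $\mu$ if and only if $\pi_R$ is G\^ateaux differentiable
at $h$ \cite[\S3]{Hi}.

We shall use the following known facts. The survey \cite{Vs} is a general
reference for (I)--(V).

\begin{itemize}
\item[(I)] An invertible real linear map $T$ of the variables changes $\chi$ by
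$\log|\det T|$. Moreover $\chi(b)=\chi(a)$ if
$b_i-a_i\in\{1,a_1,\dots,a_{i-1}\}''$ for every $i$
\cite[Propositions 3.6 and 3.8]{V2}.
\item[(II)] On $\cT$ we have $\chi=\chi_R$, so $\chi$ is upper semicontinuous
there. It is bounded above and not identically $-\infty$. (The equality is
\cite[Proposition 2.4]{V2} when all $\|a_i\|<R$. The boundary case follows by
applying it to $ta$ with $t\nearrow1$.)
\item[(III)] In one variable
$\chi(\nu)=\iint\log|x-y|\,d\nu(x)\,d\nu(y)+\text{const}$. In general
$\chi(a)\le\sum_i\chi(a_i)$. If this sum is finite, equality holds exactly when
the $a_i$ are free \cite{V2,V4}.
\item[(IV)] If $\chi(a)>-\infty$ and $P$ is a selfadjoint polynomial, then
$$
\frac d{dt}\Big|_{t=0}\chi(a_1,\dots,a_i+tP(a),\dots,a_N)
=(\tau\otimes\tau)\bigl((\partial_iP)(a)\bigr),
$$
where $\partial_i$ is the free difference quotient \cite{V4}.
\item[(V)] If $N\ge2$ and $\chi(\mu)>-\infty$, then $\mu$ is factorial
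\cite{V3}.
\item[(VI)] $\cT$ is a metrizable Choquet simplex, and its extreme boundary
$\partial\cT$ consists of the factorial traces \cite[3.1.18]{Sa}. Hence each
positive tracial functional is the barycenter of a unique positive measure on
$\partial\cT$.
\end{itemize}

It is sometimes convenient to confine the spectrum of each variable to its own
nondegenerate compact interval. By (I), an affine change of each variable
reduces this to the setting above. Such a change adds a constant to $\chi$ and
preserves the degree of polynomials.

\section{Pure phases $K(h)$ of a potential}

We begin with Laplace's principle for $\chi$. A version along ultrafilters is
in \cite[\S7]{JLS}. No limit in $n$ has to exist.

\begin{lemma}\label{L-2.1}
For every $F\in C_\bR(\cT)$ we have $\Pi(F)=\max_\cT(\chi-F)$.
\end{lemma}

\begin{proof}
The maximum exists by (II). Restricting the integral to $\{A:\mu_A\in U\}$ gives
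$\Pi(F)\ge v(U)-\sup_UF$, and shrinking $U$ to $\mu$ gives
$\Pi(F)\ge\chi(\mu)-F(\mu)$. Conversely, let $\alpha>\max(\chi-F)$. Every point
has an open neighborhood $U$ with $v(U)-\inf_UF<\alpha$, and finitely many such
sets cover $\cT$. The upper exponential growth rate of a finite sum is the
largest of the rates of its terms. Hence $\Pi(F)\le\alpha$.
\end{proof}

\begin{definition}
A {\it pure phase} of $h\in\cA^{sa}$ is an element of the nonempty compact set
$$
K(h):=\{\mu\in\cT:\chi(\mu)-\mu(h)=\pi_R(h)\}.
$$
\end{definition}

\begin{prop}\label{P-2.3}
The equilibrium tracial states of $h$ form the closed convex hull of $K(h)$. If
$N\ge2$, the barycenter map is an affine homeomorphism from the probability
measures on $K(h)$ onto this hull. It is then a Bauer simplex with extreme
boundary $K(h)$.
\end{prop}

\begin{proof}
Condition \eqref{F-1.1} defines a closed convex set, which contains $K(h)$ by
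Lemma \ref{L-2.1}. Suppose that $\mu$ satisfies \eqref{F-1.1}. Given
$h'\in\cA^{sa}$ and $t>0$, choose $\nu_t\in K(h+th')$. Then
$$
\pi_R(h)-t\mu(h')\le\chi(\nu_t)-\nu_t(h)-t\nu_t(h')\le\pi_R(h)-t\nu_t(h').
$$
Thus $\nu_t(h')\le\mu(h')$. By upper semicontinuity, every limit point of
$\nu_t$ as $t\searrow0$ lies in $K(h)$. Consequently
$\mu(h')\ge\min_{\nu\in K(h)}\nu(h')$ for all $h'$, and the Hahn--Banach theorem
puts $\mu$ in the closed convex hull. For $N\ge2$ the barycenter map is
injective by (V) and (VI).
\end{proof}

\begin{remark}\label{R-2.4}
Thus $\pi_R$ is differentiable at $h$ exactly when $K(h)$ is a single point.
This is the case for $h=\sum_if_i(X_i)$. Indeed, by (III) and the strict
concavity of $\chi$ in one variable, the only pure phase is the free product of
the equilibrium measures of the $f_i$. In particular uniqueness holds for $N=1$
and for all polynomials of degree at most one.
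\end{remark}

\section{Attainment of the Legendre transform}

Throughout this section $N\ge2$. The next lemma is a form of the interpolation
property of simplices (see \cite[\S II.3]{Al}).

\begin{lemma}\label{L-3.1}
Let $L\subset\partial\cT$ be compact, $F\in C_\bR(L)$ and $\eps>0$. There is
$h\in\cA^{sa}$ with $\hat h|_L=F$ and $\|h\|<\|F\|+\eps$.
\end{lemma}

\begin{proof}
The adjoint of $h\mapsto\hat h|_L$ sends a signed measure $\omega$ on $L$ to the
tracial functional $\varphi=\int\mu\,d\omega(\mu)$. By uniqueness of the Jordan
decomposition, $\varphi_+$ and $\varphi_-$ are unitarily invariant, hence
tracial. Let $\omega_1,\omega_2$ be their representing measures on
$\partial\cT$. The uniqueness in (VI) gives $\omega=\omega_1-\omega_2$, so
$\|\omega\|\le\|\varphi_+\|+\|\varphi_-\|=\|\varphi\|$. The adjoint is therefore
isometric. A Banach space operator with isometric adjoint maps the open unit
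ball onto the open unit ball.
\end{proof}

The following classification is a free counterpart of the description of
equilibrium faces by Israel and Phelps \cite{IP}.

\begin{thm}\label{T-3.2}
A nonempty set $K\subset\cT$ equals $K(h)$ for some $h\in\cA^{sa}$ if and only if
$K$ is compact and $\chi|_K$ is finite and continuous. In this case, for every
$h_0\in\cA^{sa}$,
\begin{equation}\label{F-3.1}
\inf\{\|h-h_0\|:K(h)=K\}
=\frac12\max_{\mu\in K}\{\mu(h_0)+\pi_R(h_0)-\chi(\mu)\}.
\end{equation}
\end{thm}

\begin{proof}
The conditions are necessary because $\chi=\hat h+\pi_R(h)$ on $K(h)$. Assume
them, put $u:=\chi-\hat h_0-\pi_R(h_0)\le0$, and let $D:=\max_K(-u)$. If
$K(h)=K$, then for $\mu\in K$
$$
\chi(\mu)=\mu(h)+\pi_R(h)\ge\mu(h_0)+\pi_R(h_0)-2\|h-h_0\|.
$$
Hence $\|h-h_0\|\ge D/2$.

For the converse, note that $\max(u,-D)$ is upper semicontinuous. It is
dominated by the lower semicontinuous function equal to $u$ on $K$ and to $0$
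elsewhere. Hahn's insertion theorem provides a continuous $f$ between the two.
Thus $-D\le f\le0$ and $u\le f$, with $u=f$ on $K$. For $0<\eps<1/2$ let
$$
F:=f+D/2+\eps\dist(\,\cdot\,,K).
$$
Then $\|F\|\le D/2+\eps$, and $u-F\le-D/2$ with equality exactly on $K$.

The set $L:=\{u\ge-D-1\}$ is compact, contains $K$, and lies in $\partial\cT$ by
(V). Lemma \ref{L-3.1} gives $h'$ with $\hat h'=F$ on $L$ and
$\|h'\|<D/2+2\eps$. Outside $L$ we have
$$
u-\hat h'<-D-1+D/2+2\eps<-D/2.
$$
So the maximizers of $u-\hat h'$ on $\cT$ are exactly the points of $K$, which
means $K(h_0+h')=K$. Letting $\eps\searrow0$ proves \eqref{F-3.1}.
\end{proof}

\begin{cor}\label{C-3.3}
Let $a=(a_1,\dots,a_N)$ satisfy $\|a_i\|\le R$.
\begin{itemize}
\item[(1)] If $\chi(a)>-\infty$, there is $h\in\cA^{sa}$ whose only equilibrium
tracial state is $\mu_a$ and for which $\chi(a)=\tau(h(a))+\pi_R(h)$. The
infimum of the norms of such $h$ is $(\pi_R(0)-\chi(a))/2$.
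\item[(2)] We have $\eta(a)=\eta_R(a)=\chi(a)$ whenever $a$ generates a factor,
and in particular whenever $\chi(a)>-\infty$.
\end{itemize}
\end{cor}

\begin{proof}
For (1), apply Theorem \ref{T-3.2} with $K=\{\mu_a\}$ and $h_0=0$, and use
Proposition \ref{P-2.3}. Since $\eta_R\ge\chi$ by Lemma \ref{L-2.1}, this also
gives $\eta_R(a)=\chi(a)$ in the finite case.

Suppose that $\mu_a\in\partial\cT$ and $\chi(a)=-\infty$. For $t>0$, Lemma
\ref{L-3.1} gives $h$ with $\|h\|<t+1$, $\mu_a(h)=-t$, and $\hat h=0$ on
$\{\chi\ge\pi_R(0)-t-1\}$. Then $\pi_R(h)=\pi_R(0)$, so
$\eta_R(a)\le\pi_R(0)-t$. Hence $\eta_R(a)=-\infty$. Finally, $\eta_R$ is
increasing in $R$, and $R\ge\max_i\|a_i\|$ was arbitrary.
\end{proof}

The double-trace pressure of \cite[\S6]{Hi} can in fact be reproduced exactly by
$\pi_R$ on any bounded set of single-trace perturbations.

\begin{prop}\label{P-3.4}
For every $g\in(\cA\otimes_{\min}\cA)^{sa}$ and $C>0$ there is $h\in\cA^{sa}$ such
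that
$$
\pi_R^{(2)}(g+h'\otimes1)=\pi_R(h+h')
\qquad\text{for all $h'\in\cA^{sa}$ with $\|h'\|\le C$}.
$$
\end{prop}

\begin{proof}
Put $F(\mu):=(\mu\otimes\mu)(g)$, $c:=\|F\|+1+C$ and
$L:=\{\chi\ge\pi_R(0)-2c\}$. Choose $h$ with $\hat h=F$ on $L$ and
$\|h\|\le\|F\|+1$. For any continuous $G$ with $\|G\|\le c$, all maximizers of
$\chi-G$ lie in $L$. Apply this to $F+\hat h'$ and $\hat h+\hat h'$, and use Lemma
\ref{L-2.1}.
\end{proof}

\begin{cor}\label{C-3.5}
For each nonempty compact metrizable space $\Omega$, the potentials $h$ with
$K(h)$ homeomorphic to $\Omega$ are dense in $\cA^{sa}$. Hence the sets of
equilibrium tracial states are, up to affine homeomorphism, exactly the
metrizable Bauer simplices.
\end{cor}

\begin{proof}
Let $h_0\in\cA^{sa}$, $\mu_a\in K(h_0)$ and $0<\delta<1$. Embed $\Omega$ in
$[0,1]^\bN$. For $s\in\Omega$ put $g_s(t):=R\sum_{r\ge1}s_r(t/2R)^r$, and let
$\mu_s\in\cT$ be the law of
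$$
\bigl(a_1,\ (1-\delta)a_2+\delta g_s(a_1),\ a_3,\dots,a_N\bigr).
$$
The map $s\mapsto\mu_s$ is continuous, and
$\chi(\mu_s)=\chi(a)+\log(1-\delta)$ by (I). If $\mu_s=\mu_{s'}$, comparison of
the moments of $X_2X_1^r$ shows that $g_s=g_{s'}$ on $\spec a_1$. This set is
infinite by (III), so $s=s'$ by analyticity. Thus $K:=\{\mu_s:s\in\Omega\}$ is a
copy of $\Omega$ to which Theorem \ref{T-3.2} applies. As $\delta\searrow0$ we
have $\mu_s(h_0)\to\mu_a(h_0)$ uniformly in $s$, so the right side of
\eqref{F-3.1} tends to $0$.
\end{proof}

Coexistence can be preserved when a potential is approximated by polynomials.

\begin{thm}\label{T-3.6}
For every $h\in\cA^{sa}$ there are selfadjoint polynomials $p_j$ such that
$\|p_j-h\|\to0$ and $K(p_j)\to K(h)$ in the Hausdorff metric. In particular, for
every $r$ the polynomials with at least $r$ pure phases are dense in $\cA^{sa}$.
\end{thm}

\begin{proof}
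By \eqref{F-3.1}, every nonempty finite subset of $K(h)$ is the set of pure
phases of potentials arbitrarily close to $h$. We may therefore assume
$K(h)=\{\mu_1,\dots,\mu_r\}$. Let $U_i$ be small disjoint closed balls around the
$\mu_i$. For all small $\gamma>0$, the compact set
$L:=\{\chi-\hat h\ge\pi_R(h)-\gamma\}$ is the union of the sets
$L_i:=L\cap U_i$. By Lemma \ref{L-3.1} and density, there are selfadjoint
polynomials $q_j$ with $|\hat q_j-\delta_{ij}|\le1/(2r)$ on $L_i$.

Take a selfadjoint polynomial $q$ with $\|q-h\|\le\eps$. For
$s\in[-2\eps,2\eps]^r$ put
$$
p_s:=q+\sum_js_jq_j,\qquad
\phi_i(s):=s_i+\max_{L_i}(\chi-\hat p_s)-\pi_R(h).
$$
On $L_i$ we have $|\hat p_s-\hat h-s_i|\le2\eps$, so $\phi$ maps the cube
continuously into itself. At a Brouwer fixed point $s$, the maximum of
$\chi-\hat p_s$ on each $L_i$ equals $\pi_R(h)$. For small $\eps$ we have
$\|p_s-h\|<\gamma$, and hence $\chi-\hat p_s<\pi_R(h)$ off $L$. Thus $K(p_s)$
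lies in $\bigcup_iU_i$ and meets every $U_i$. The last assertion now follows
from Corollary \ref{C-3.5}.
\end{proof}

\section{Non-uniqueness in two variables}

For a real polynomial $V\ge0$ consider
$$
p_V:=V(X)+\tfrac12Y^2+\tfrac12[X,[X,Y]]^2\in\cA_R^{(2)}.
$$
Integrating out $Y$ makes the eigenvalues of $X$ attract one another at long
range. This mechanism is known in physics \cite{BHN}; see also the discussion of
the commutator model in \cite{GM2}. The bound on the support below is a standard
argument for interaction energies (cf.\ \cite{CCP}).

\begin{prop}\label{P-4.1}\
\begin{itemize}
\item[(1)] If $V=0$ and $R>13$, then $p_V$ has uncountably many pure phases.
\item[(2)] Let $V(x)=(x^2-a^2)^2/a^2$ with $a>e^{22}+5$. For every $R\ge a+1$ the
potential $p_V$ has at least two pure phases, and $\|X\|\le a+5$ in each of them.
\end{itemize}
\end{prop}

\begin{proof}
Let $A\in M_n^{sa}$ have eigenvalues $x_i$. In an eigenbasis of $A$,
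$$
n^2\tr_n\bigl(\tfrac12B^2+\tfrac12[A,[A,B]]^2\bigr)
=\frac n2\sum_{i,j}\bigl(1+(x_i-x_j)^4\bigr)|B_{ij}|^2.
$$
The corresponding Gaussian integral over all $B$ equals
$$
(2\pi/n)^{n^2/2}\prod_{i,j}\bigl(1+(x_i-x_j)^4\bigr)^{-1/2}.
$$
The covariance is dominated by that of the GUE. Since $R>2$, Anderson's
inequality \cite{An} shows that $\{\|B\|\le R\}$ has Gaussian probability tending
to $1$, uniformly in $A$. For probability measures $\nu$ on $[-R,R]$ put
$$
J(\nu):=\iint\kappa(x-y)\,d\nu(x)\,d\nu(y)-\nu(V),\qquad
\kappa(t):=\log\frac{|t|}{\sqrt{1+t^4}}.
$$
Write $\mu^X$ for the distribution of $X$ under $\mu$. Lemma \ref{L-2.1}, used
for $N=2$ and for $N=1$, gives
$$
\max_\mu\{\chi(\mu)-\mu(p_V)-F(\mu^X)\}=\max_\nu\{J(\nu)-F(\nu)\}+\text{const}
$$
for every continuous $F$, with a constant independent of $F$. Comparing $F=0$
with $F=\dist(\,\cdot\,,\nu)$, we see that the measures $\mu^X$ for
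$\mu\in K(p_V)$ are exactly the maximizers of $J$.

Let $\nu$ be a maximizer, $J_0:=J(\nu)$, and $U:=\kappa*\nu$. Vary $\nu$ to
$(1+tg)\nu$ with $g$ bounded and $\nu(g)=0$. This shows that $2U-V$ is constant
$\nu$-a.e., and the constant is $2J_0+\nu(V)\ge2J_0$. Now $\kappa\le0$ and
$\kappa(t)\le-\log|t|$. Hence $U\le0$ and $U(x)+U(x')\le-\log(|x-x'|/2)$. It
follows that
\begin{equation}\label{F-4.1}
V\le-2J_0\ \text{ on }\supp\nu,\qquad
\operatorname{diam}\supp\nu\le2e^{-2J_0}.
\end{equation}
The arcsine law on an interval of length $2$ has $\iint\log|x-y|=-\log2$ and
$\iint(x-y)^4=9/4$. By Jensen's inequality it has $\iint\kappa\ge-\frac12\log13$.

In case (1), \eqref{F-4.1} bounds the diameter by $26<2R$. So a whole interval
of translates of $\nu$ consists of maximizers.

In case (2) we have $V\le9$ on $[a-1,a+1]$, so $J_0>-11$. Since
$V(x)\ge(|x|-a)^2$, the support lies within distance $5$ of $\{a,-a\}$. Its
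diameter is at most $2e^{22}<2(a-5)$, so it lies on one side of $0$. The
reflection of $\nu$ is a second maximizer.
\end{proof}

\section{Non-uniqueness for quadratic potentials}

Transposition of matrices is a symmetry of every quadratic model. We shall
construct a model in which it is broken. In this section all variables are
confined to $[0,1]$, we write $x\circ y:=(xy+yx)/2$, and $\|\cdot\|_2$ is the
norm given by $\tr_n$.

Let $\xi_1=(1,0)$, $\xi_2=(1,1)/\sqrt2$ and $\xi_3=(1,i)/\sqrt2$, so that the
$2\xi_j\xi_j^*-1$ are the Pauli matrices. For integers $u,v\ge0$ with
$r:=u+v\le n/2$, define isometries and projections by
$$
V_j:=(\xi_j\otimes1_u)\oplus(\bar\xi_j\otimes1_v):\bC^r\to\bC^{2r}\subset\bC^n,
\qquad P_j^{u,v}:=V_jV_j^*.
$$
Then
\begin{equation}\label{F-5.1}
\sqrt2\,V_1^*V_2=\sqrt2\,V_1^*V_3=1,\qquad
\sqrt2\,V_2^*V_3=H:=e^{i\pi/4}1_u\oplus e^{-i\pi/4}1_v.
\end{equation}
For triples $X,Y$ and $\beta\ge64$ define the quadratic polynomials
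\begin{align*}
w(Y)&:=\sum_{j<k}(Y_j^2+Y_k^2-4Y_j\circ Y_k),\\
\ell(X,Y)&:=\beta^2\sum_{j=1}^3Y_j\circ(1-X_j)+\beta w(Y).
\end{align*}
For a triple $A$ of $n\times n$ matrices with $0\le A_j\le1$ set
$$
\Phi_n(A):=\frac1{n^2}\log\int_{0\le B_j\le1}
e^{-n^2\tr_n\ell(A,B)}\,d\Lambda_n^{\otimes3}(B)+\frac32\log n.
$$
The next lemma says that $\Phi_n$ prefers the Pauli representation to an equal
mixture of it and its transpose.

\begin{lemma}\label{L-5.1}
There is a constant $C$, independent of $\beta$, such that
\begin{align*}
\limsup_{n\to\infty}\Phi_n\bigl(P^{\lfloor n/4\rfloor,\lfloor n/4\rfloor}\bigr)
&\le C-\tfrac{53}{16}\log\beta,\\
\liminf_{n\to\infty,\ n\text{ even}}\Phi_n\bigl(P^{n/2,0}\bigr)
&\ge-C-\tfrac{52}{16}\log\beta.
\end{align*}
\end{lemma}

\begin{proof}
All constants in this proof are absolute. Let $P=P^{u,v}$ and $s:=n-r$. Decompose
$B_j$ according to the range and kernel of $P_j$:
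$$
B_j=\begin{pmatrix}b_j&E_j\\E_j^*&G_j\end{pmatrix},\qquad
b_j=V_j^*B_jV_j,\qquad \delta_j:=n^{-1}\Tr G_j.
$$
From $B_j^2\le B_j$ we get $E_j^*E_j+G_j^2\le G_j$. Hence
$\Tr E_j^*E_j\le\Tr G_j$ and $\|B_j-P_jB_jP_j\|_2^2\le2\delta_j$. By
\eqref{F-5.1}, the value of $\Tr w$ at $(P_jB_jP_j)_j$ is
$$
Q(b):=\Tr\bigl((b_1-b_2)^2+(b_1-b_3)^2+(b_2-Hb_3H^*)^2\bigr).
$$
Since $\tr_nw$ is $\|\cdot\|_2$-Lipschitz on contractions,
\begin{equation}\label{F-5.2}
\Bigl|\tr_n\ell(P,B)-\beta^2\sum_j\delta_j-\frac\beta nQ(b)\Bigr|
\le C_1\beta\sum_j\sqrt{\delta_j}\le\frac{\beta^2}2\sum_j\delta_j+C_2.
\end{equation}

First let $u=v=\lfloor n/4\rfloor$. By \eqref{F-5.2}, on the domain of
integration $n^2\tr_n\ell(P,B)$ is at least
$$
\frac{n\beta^2}4\sum_j\Tr(G_j+E_j^*E_j)
+n\Bigl(\beta Q(b)+\sum_j\Tr b_j^2\Bigr)-C_3n^2.
$$
We use this bound and enlarge the domain to all $G_j\ge0$, all $E_j$ and all
selfadjoint $b_j$. Recall that
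$$
\int_{G\ge0}e^{-t\Tr G}\,d\Lambda_s(G)
=(2\pi)^{s(s-1)/2}\,t^{-s^2}\prod_{i=1}^{s-1}i!\,.
$$
So, up to factors $e^{O(n^2)}$, each $G_j$ contributes at most
$n^{-s^2/2}\beta^{-2s^2}$, and each $E_j$ at most $n^{-rs}\beta^{-2rs}$.

The form $Q$ splits over matrix entries into the forms
$$
|z_1-z_2|^2+|z_1-z_3|^2+|z_2-\omega z_3|^2.
$$
For entries in the two diagonal blocks of $H$ we have $\omega=1$, and the form
has rank $2$. For the other entries $\omega=\pm i$, and it has rank $3$. Hence
$\rank Q=2(u^2+v^2)+6uv=10u^2$, and the nonzero eigenvalues of $Q$ are bounded
below by an absolute constant. The $b_j$ thus contribute at most
$n^{-3r^2/2}\beta^{-5u^2}e^{O(n^2)}$. Altogether the integral is at most
$$
n^{-3n^2/2}\,\beta^{-6sn-5u^2}e^{O(n^2)}.
$$
Since $(6sn+5u^2)/n^2\to53/16$, the first estimate follows.

Next let $v=0$ and $r=s=n/2$, so that $H$ is scalar. Restrict the integral to
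\begin{gather*}
\|b_1-\tfrac12\|\le\tfrac18,\qquad \|b_2-b_1\|,\ \|b_3-b_1\|\le\beta^{-1/2},\\
\|E_j\|\le(2\beta)^{-1},\qquad \|G_j-2\beta^{-2}\|\le\beta^{-2}.
\end{gather*}
On this set $\frac14\le b_j\le\frac34$ and
$E_j^*b_j^{-1}E_j\le\beta^{-2}\le G_j$, which gives $0\le B_j\le1$. By
\eqref{F-5.2}, $\tr_n\ell(P,B)$ is bounded there by an absolute constant. The
operator norm unit balls of $M_r^{sa}$ and $M_r$ have volume
$r^{-d/2}e^{O(r^2)}$, where $d$ is the real dimension. The set therefore has
volume $n^{-3n^2/2}\beta^{-13r^2}e^{O(n^2)}$, and $13r^2=\frac{52}{16}n^2$.
\end{proof}

\begin{thm}\label{T-5.2}
For all sufficiently large $N$ and every $R>0$, the space of selfadjoint
polynomials of degree at most two in $N$ variables contains a nonempty open set
at each point of which $\pi_R$ is non-differentiable on $\cA^{sa}$.
\end{thm}

\begin{proof}
By Lemma \ref{L-5.1} we can fix $\beta$ and $\phi\in\bR$ so that the $\limsup$
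there is at most $\phi-3$ and the $\liminf$ is at least $\phi$. The functions
$\Phi_n$ are invariant under unitary conjugation. They are also bounded above
and $\|\cdot\|_2$-Lipschitz, uniformly in $n$.

We impose the Clifford relations by a quadratic polynomial, as in the work of
Tsirelson \cite{Ts}. Add three variables $X_{12},X_{13},X_{23}$, write
$\sigma_\alpha:=2X_\alpha-1$ for all six, and put
$$
c:=\sum_\alpha(1-\sigma_\alpha^2)+\sum_{j<k}(\sigma_j+\sigma_k-\sqrt2\,\sigma_{jk})^2\ge0,
\qquad
\theta:=\frac i2(\sigma_1\sigma_2\sigma_3-\sigma_3\sigma_2\sigma_1).
$$
Under a trace that annihilates $c$, the $\sigma_1,\sigma_2,\sigma_3$ are
anticommuting symmetries. They generate a quotient of $M_2\oplus M_2$, and
$\theta=\pm1$ on the two summands. If the trace also annihilates $\theta$, the
summands have equal weight. The law of $(X_1,X_2,X_3)$ is then the limit of the
laws of $P^{\lfloor n/4\rfloor,\lfloor n/4\rfloor}$. Two bounded sequences of
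microstates for generators of a finite-dimensional algebra are asymptotically
unitarily conjugate in $\|\cdot\|_2$ (see \cite{Ju}). By compactness there is
therefore $\eps>0$ such that, for all large $n$,
$$
\tr_nc(A)\le\eps\ \text{ and }\ |\tr_n\theta(A)|\le\eps
\quad\Longrightarrow\quad\Phi_n(A)\le\phi-2.
$$
Here $A$ is a sextuple and $\Phi_n$ is evaluated on its first three entries.
Put $\Psi_n:=\Phi_n-M\tr_nc$ with $M$ a sufficiently large constant. Then, for
all large $n$,
\begin{equation}\label{F-5.3}
|\tr_n\theta(A)|\le\eps\quad\Longrightarrow\quad\Psi_n(A)\le\phi-2.
\end{equation}
For even $n$, extend $P^{n/2,0}$ to a sextuple $P$ of projections with $c(P)=0$.
By Lipschitz continuity there is $t\in(0,1)$ such that, for all large even $n$,
\begin{equation}\label{F-5.4}
\Psi_n\bigl((1-t)P+tA\bigr)\ge\phi-1\qquad\text{whenever all }0\le A_\alpha\le1.
\end{equation}

Fix an integer $m>3-6\log t$. For $N\ge6+3m$ take $m$ disjoint triples $Y^{(i)}$
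of further variables and set
$$
p:=mMc(X)+\sum_{i=1}^m\ell(X,Y^{(i)}).
$$
Integrating out the $Y^{(i)}$ leaves the weight $e^{n^2m\Psi_n(A)}$. Let $\gamma$
be the pressure of the zero potential in the remaining $N-3m$ variables; the
$\limsup$ defining it is a limit (see \cite[(1.4)]{Hi}). From \eqref{F-5.4} we
get
$$
\max(\chi-\hat p)\ge m(\phi-1)+6\log t+\gamma.
$$
If $\mu(\theta)=0$, the first part of the proof of Lemma \ref{L-2.1} applies to
the integral over $\{|\tr_n\theta|<\eps\}$. So \eqref{F-5.3} gives
$$
\chi(\mu)-\mu(p)\le m(\phi-2)+\gamma<\max(\chi-\hat p)-3.
$$
Hence $\mu(\theta)\ne0$ for every $\mu\in K(p')$ whenever $\|p'-p\|<1$.

Define $\mu^{\rm op}(X_{i_1}\cdots X_{i_k}):=\mu(X_{i_k}\cdots X_{i_1})$ for words
in all $N$ variables. Transposing microstates shows that
$\chi(\mu^{\rm op})=\chi(\mu)$. Moreover $\mu^{\rm op}$ agrees with $\mu$ in degree
at most two, while $\mu^{\rm op}(\theta)=-\mu(\theta)$. If $p'$ is quadratic,
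$\|p'-p\|<1$ and $\mu\in K(p')$, then $\mu^{\rm op}$ is a second pure phase.
\end{proof}

\section{A quartic potential with Euclidean symmetry}

We now build a model whose pure phases are parametrized exactly by a classical
vector $x\in\bR^d$. In the variables $X_1,\dots,X_d$, $Y_1,\dots,Y_m$ and
$S_1,\dots,S_l$ let
$$
p_0:=\frac12\sum_jY_j^2+\frac12\sum_{i,j}[X_i,Y_j]^*[X_i,Y_j]
+\frac12\sum_\alpha S_\alpha^2.
$$
Fix $B>0$, and let $\cD_M$ be the set of laws with $\|X_i\|\le B$ and
$\|Y_j\|,\|S_\alpha\|\le M$. We shall bound norms by inward variations, in the
spirit of \cite{GM2}. Uniqueness will come from a contraction argument for
Schwinger--Dyson equations, modeled on \cite{GM1}.

\begin{lemma}\label{L-6.1}
Let $w\in\cM^{sa}$ have moments $c_r:=\tau(w^r)$, and let $\kappa>0$. If
$c_{2r+2}\le\kappa\sum_{e+f=2r}c_ec_f$ for all $r\ge0$, then
$\|w\|^2\le8\kappa$.
\end{lemma}

\begin{proof}
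For odd $e,f$ we have
$$
|c_ec_f|\le(c_{e-1}c_{e+1}c_{f-1}c_{f+1})^{1/2}
\le\tfrac12(c_{e-1}c_{f+1}+c_{e+1}c_{f-1}).
$$
Hence $c_{2r+2}\le2\kappa\sum_{e+f=r}c_{2e}c_{2f}$. Comparison with the Catalan
recursion gives $c_{2r}\le(8\kappa)^r$.
\end{proof}

\begin{prop}\label{P-6.2}
Given $d,l,B$ and $\zeta>0$, for every sufficiently large $m$ there is a
selfadjoint tuple $(z,y,s)$ with the following properties.
\begin{itemize}
\item[(1)] $\tau(z_i)=0$, $\|z_i\|\le\zeta$, and $\|y_j\|,\|s_\alpha\|<3$.
\item[(2)] The law of $(Oz,y,s)$ is the same for all orthogonal $d\times d$
matrices $O$.
\item[(3)] For every $M\ge3$, the maximizers of $\chi-\hat p_0$ on $\cD_M$ are
exactly the laws of $(x+z,y,s)$, where $x\in\bR^d$ and $\|x_i+z_i\|\le B$.
\end{itemize}
\end{prop}

\begin{proof}
Let $M\ge3$ and let $(a,y,s)$ realize a maximizer, which exists and has finite
entropy by (II). Write $\tau_2:=\tau\otimes\tau$. Let $W$ be one of the variables
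and $P$ a selfadjoint polynomial. If the substitution $W\mapsto W-tP$ stays in
$\cD_M$ for small $t>0$, then (IV) gives
\begin{equation}\label{F-6.1}
\tau(D_Wp_0\cdot P)\le\tau_2(\partial_WP).
\end{equation}
Here $D_W$ is the cyclic derivative, and everything is evaluated at $(a,y,s)$.
The choice $P=(W-c)^{2r+1}$ is admissible whenever $c$ lies in the interval to
which $W$ is confined. If the norm bound on $W$ holds strictly, then
\eqref{F-6.1} is an equality for all $P$, selfadjoint or not.

\smallskip
{\it Step 1: the norms of $y$ and $s$.} We have
$D_{Y_j}p_0=Y_j+\sum_i[X_i,[X_i,Y_j]]$. Let $\<\xi,\xi'\>:=\tau(\xi'^*\xi)$. Left
and right multiplication by $y_j$ commute, and
$(t-t')(t^{2r+1}-t'^{\,2r+1})\ge0$ for real $t,t'$. Therefore
$$
\tau\bigl([a_i,[a_i,y_j]]\,y_j^{2r+1}\bigr)=\<[y_j^{2r+1},a_i],[y_j,a_i]\>\ge0.
$$
Now \eqref{F-6.1} with $P=Y_j^{2r+1}$ and Lemma \ref{L-6.1} give
$\|y_j\|\le\sqrt8<3$. The same bound holds for $s_\alpha$. Thus \eqref{F-6.1} is
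an equality for $W=Y_j$ and for $W=S_\alpha$.

\smallskip
{\it Step 2: $a$ is almost scalar.} Let $\cB:=C^*(1,a)$ and
$\cC:=\cB\otimes_{\max}\cB^{\rm op}$. This $C^*$-algebra has the tracial state
$\tau_2$, and it acts on $L^2(\cM)$ by $(b\otimes b')\#\xi=b\xi b'$. Put
$$
\delta(b):=b\otimes1-1\otimes b,\qquad \Delta:=\sum_i\delta(a_i)^2,
$$
so that $0\le\Delta\le4dB^2$. The equality for $Y_j$ reads
\begin{equation}\label{F-6.2}
\<(1+\Delta)\#P,\,y_j\>=\tau_2(\partial_{Y_j}P).
\end{equation}
Take $P=G\#Y_j$, where $G$ is a tensor of polynomials in $X$. We get
$\<(1+\Delta)G\#y_j,y_j\>=\tau_2(G)$, and this extends to all $G\in\cC$ by
continuity. Hence $\<G\#y_j,y_j\>=\tau_2((1+\Delta)^{-1}G)$ for $G\in\cC$. For a
polynomial $P$ in $X$ alone it follows that
\begin{equation}\label{F-6.3}
\tau(D_{X_i}p_0\cdot P)=\sum_j\<[P,y_j],[a_i,y_j]\>
=m\,\tau_2\bigl((1+\Delta)^{-1}\delta(a_i)\delta(P)\bigr).
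\end{equation}

Let $z_i:=a_i-\tau(a_i)$ and take $P=(X_i-\tau(a_i))^{2r+1}$. The element
$\delta(z_i)\delta(z_i^{2r+1})$ is positive and has trace $2\tau(z_i^{2r+2})$. So
\eqref{F-6.1} and \eqref{F-6.3} give
$$
\frac{2m}{1+4dB^2}\,\tau(z_i^{2r+2})\le\sum_{e+f=2r}\tau(z_i^e)\tau(z_i^f).
$$
By Lemma \ref{L-6.1}, the elements $w_i:=\sqrt{2m}\,z_i$ satisfy
$$
\|w_i\|\le b:=\sqrt{8(1+4dB^2)}.
$$
For large $m$ this yields $\|z_i\|\le\zeta$, $\sqrt d\,\max_i\|z_i\|<B$ and
$\|\Delta\|<1$. Both $\chi$ and $\hat p_0$ are invariant under translations and
orthogonal transformations of $X$. Hence $(z,y,s)$ and all $(Oz,y,s)$ are
maximizers, and so is every translate that lies in $\cD_M$. It remains to prove
that a maximizer $(z,y,s)$ with $\tau(z_i)=0$ has a unique law, independent of
$M$.

\smallskip
{\it Step 3: the law of $z$.} At such a maximizer \eqref{F-6.1} is an equality
for $W=X_i$ as well. Write $\Delta=\Delta'/(2m)$ with
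$\Delta':=\sum_i\delta(w_i)^2$, and expand the inverse in \eqref{F-6.3}. For every
monomial $u$ in $w$, with $\partial_i$ now taken with respect to $w_i$, we obtain
\begin{equation}\label{F-6.4}
\tau(w_iu)=\tau_2(\partial_iu)
-\frac12\sum_{r\ge1}(-2m)^{-r}\,\tau_2\bigl(\Delta'^{\,r}\delta(w_i)\delta(u)\bigr).
\end{equation}
Let $\nu,\nu'$ be the laws of $w$ for two such maximizers, possibly for different
values of $M$. Put $\rho:=2b$ and
$$
D:=\sup_u\rho^{-|u|}|\nu(u)-\nu'(u)|\le2,
$$
where $u$ runs over monomials and $|u|$ is the degree. For monomials $u,u'$,
$$
|\nu(u)\nu(u')-\nu'(u)\nu'(u')|\le D\rho^{|u|+|u'|}\bigl(2^{-|u|}+2^{-|u'|}\bigr).
$$
So the two values of $\tau_2(\partial_iu)$ differ by at most $4D\rho^{|u|-1}$.
Also, $\Delta'^{\,r}\delta(w_i)\delta(u)$ is a signed sum of $4(4d)^r$ tensors of
monomials of total degree $2r+1+|u|$. Subtracting the two versions of
\eqref{F-6.4} therefore gives
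$$
D\le D\Bigl(4\rho^{-2}+4\sum_{r\ge1}(2d\rho^2/m)^r\Bigr).
$$
As $\rho^2\ge32$, we conclude that $D=0$ for large $m$.

\smallskip
{\it Step 4: mixed moments.} Apply \eqref{F-6.2} to the polynomials
$\Delta^r\#P$ and sum with alternating signs. Together with the equality for
$S_\alpha$, this gives
$$
\tau(y_jP)=\sum_{r\ge0}(-1)^r\tau_2\bigl(\partial_{Y_j}(\Delta^r\#P)\bigr),\qquad
\tau(s_\alpha P)=\tau_2(\partial_{S_\alpha}P).
$$
For a monomial $P$, the right sides involve only moments of smaller degree in
$(Y,S)$ than the left sides. By induction and traciality, the law of $z$
determines the law of $(z,y,s)$. None of the conditions imposed on $m$ involves
$M$, so the proof is complete.
\end{proof}

\section{Universality of quartic potentials}

The norm bounds can now be used to impose equations and inequalities on the
vector $x$. The noise $z$ deforms a general polynomial condition, but by
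symmetry it only displaces a hyperplane and only changes the radius of a sphere.
We therefore reduce to these two kinds of condition. Reductions of this type are
customary in universality theorems such as those of \cite{Mn,KM}.

Call a polynomial $q$ on $\bR^d$ {\it elementary} if it is affine or has the form
\begin{equation}\label{F-7.1}
q(x)=\pm\Bigl(\sum_{i\in I}(x_i-c_i)^2-\rho^2\Bigr),\qquad
\emptyset\ne I\subset\{1,\dots,d\},\quad\rho>0.
\end{equation}
It is a sum of polynomials in one variable, so it can be evaluated on
noncommuting variables.

\begin{lemma}\label{L-7.1}
Let $\Omega\subset\bR^k$ be compact and semialgebraic. There are $d\ge k$ and
elementary polynomials $q_1,\dots,q_l$ on $\bR^d$ such that projection onto the
first $k$ coordinates is a homeomorphism of
$\tilde\Omega:=\{x:q_\alpha(x)\le0\text{ for all }\alpha\}$ onto $\Omega$.
\end{lemma}

\begin{proof}
A closed semialgebraic set is a finite union of sets defined by finitely many
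non-strict polynomial inequalities \cite[Theorem 2.7.2]{BCR}. Thus
$\Omega=\{f\le0\}$, where $f$ is a minimum of maxima of polynomials. Since
$4uv=(u+v)^2-(u-v)^2$ and $2\max(u,v)=u+v+|u-v|$, the function $f$ can be
computed by finitely many affine operations, squarings and absolute values.
Introduce a new coordinate for each intermediate value. These coordinates are
continuous functions of the original ones, and $f\le0$ becomes an affine
condition.

The relation $v=u^2$ is equivalent to $u^2+(v-\frac14)^2=(v+\frac14)^2$. The
relation $v=|u|$ is equivalent to $v\ge0$ and $u^2=v^2$. So each nonlinear
relation reads $\sigma_1=\sigma_2$, where each $\sigma_i$ is a sum of squares of
distinct shifted coordinates. Choose $\rho^2$ larger than all values of
$\sigma_1$ on the compact solution set. With one more coordinate $w$, replace the
relation by
$$
w\ge0,\qquad \sigma_1+w^2=\rho^2,\qquad \sigma_2+w^2=\rho^2.
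$$
Again $w$ is determined continuously by the other coordinates. Finally, write
each equality as two inequalities.
\end{proof}

\begin{thm}\label{T-7.2}
Let $\Omega\subset(-R,R)^k$ be a nonempty compact semialgebraic set. There are
$N\ge k$ and a selfadjoint polynomial $p\in\cA_R^{(N)}$ of degree four such that
$$
K(p)\ni\mu\longmapsto(\mu(X_1),\dots,\mu(X_k))
$$
is a homeomorphism onto $\Omega$. In particular, every nonempty finite simplicial
complex is homeomorphic to the set of pure phases of a quartic polynomial.
\end{thm}

\begin{proof}
Take $\tilde\Omega$ and the $q_\alpha$ from Lemma \ref{L-7.1}. Choose $B\ge R$ so
that $\tilde\Omega$ lies in the interior of the box
$[-R,R]^k\times[-B,B]^{d-k}$. Let $\zeta>0$ be smaller than the distance from
$\tilde\Omega$ to the boundary of this box, and such that $2\zeta<\rho$ for each
radius $\rho$ occurring in the $q_\alpha$. Fix $m$ and $(z,y,s)$ as in
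Proposition \ref{P-6.2}.

We claim that for each $\alpha$ there is $t_\alpha\in\bR$ such that, for all
$x\in\bR^d$,
\begin{equation}\label{F-7.2}
q_\alpha(x+z)+s_\alpha\le t_\alpha1\quad\Longleftrightarrow\quad q_\alpha(x)\le0.
\end{equation}
If $q_\alpha$ is affine, then $q_\alpha(x+z)+s_\alpha$ is $q_\alpha(x)1$ plus an
operator independent of $x$. We take for $t_\alpha$ the top of the spectrum of
that operator.

If $q_\alpha$ has the form \eqref{F-7.1}, put $\xi:=(x_i-c_i)_{i\in I}$. Then
$$
\max\spec\bigl(q_\alpha(x+z)+s_\alpha\bigr)
=q_\alpha(x)+\max\spec\Bigl(s_\alpha\pm\sum_{i\in I}(2\xi_iz_i+z_i^2)\Bigr).
$$
By Proposition \ref{P-6.2}\,(2), applied to rotations of the coordinates in $I$,
the last term is a function $g(|\xi|)$ of the length of $\xi$. Taking $\xi$ along a
coordinate axis shows that $g$ is $2\zeta$-Lipschitz. Set $t_\alpha:=g(\rho)$.
Since $|\xi|+\rho>2\zeta$, the number
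$$
q_\alpha(x)+g(|\xi|)-t_\alpha=\pm(|\xi|-\rho)(|\xi|+\rho)+g(|\xi|)-g(\rho)
$$
has the same sign as $q_\alpha(x)$ and vanishes with it. This proves
\eqref{F-7.2}.

Now let $N:=d+m+l$ and define the quartic polynomial
$$
p(X,Y,T):=p_0\bigl(X,\,Y,\,(T_\alpha-q_\alpha(X))_\alpha\bigr).
$$
Confine $X$ to the box above, $Y_j$ to $[-3,3]$, and $T_\alpha$ to
$[-C,t_\alpha]$. Here $C>\max_\alpha|t_\alpha|$ is chosen so that
$\|q_\alpha(a)\|+3\le C$ whenever all $\|a_i\|\le B$.

The substitution $S_\alpha=T_\alpha-q_\alpha(X)$ preserves $\chi$ by (I). For $M$
large enough, it identifies the laws satisfying these constraints with a closed
subset $\cD'\subset\cD_M$. It identifies $K(p)$ with the set of maximizers of
$\chi-\hat p_0$ on $\cD'$. By \eqref{F-7.2} and the choice of $\zeta$ and $C$, the
law of $(x+z,y,s)$ belongs to $\cD'$ if and only if $x\in\tilde\Omega$. As
$\tilde\Omega$ is nonempty, the maxima over $\cD'$ and over $\cD_M$ agree.
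Proposition \ref{P-6.2}\,(3) then shows that $K(p)$ consists exactly of the laws
of
$$
\bigl(x+z,\ y,\ (q_\alpha(x+z)+s_\alpha)_\alpha\bigr),\qquad x\in\tilde\Omega.
$$
This law depends continuously on $x$, and it gives $X_i$ the mean $x_i$. It
remains to rescale all variables other than $X_1,\dots,X_k$ to $[-R,R]$.
\end{proof}

For polynomial potentials our results stop short of a classification such as
Theorem \ref{T-3.2}. We do not know whether $K(p)$ is always homeomorphic to a
semialgebraic set, nor the least number of variables in which a quadratic
potential can have two pure phases. The constructions of Sections 5 and 7 also
make essential use of the norm bounds in the definition of $\pi_R$, whereas in
Proposition \ref{P-4.1}\,(2) a single confining polynomial has several pure
phases for every large $R$.

\begin{thebibliography}{99}

\bibitem{Al} E.~M.~Alfsen, {\it Compact Convex Sets and Boundary Integrals},
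Springer, 1971.

\bibitem{An} T.~W.~Anderson, The integral of a symmetric unimodal function over
a symmetric convex set and some probability inequalities, {\it Proc. Amer.
Math. Soc.} {\bf 6} (1955), 170--176.

\bibitem{BHN} G.~Bhanot, U.~M.~Heller and H.~Neuberger, The quenched
Eguchi--Kawai model, {\it Phys. Lett. B} {\bf 113} (1982), 47--50.

\bibitem{BD} Ph.~Biane and Y.~Dabrowski, Concavification of free entropy,
{\it Adv. Math.} {\bf 234} (2013), 667--696.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, {\it Real Algebraic
Geometry}, Springer, 1998.

\bibitem{CCP} J.~A.~Ca\~nizo, J.~A.~Carrillo and F.~S.~Patacchini, Existence of
compactly supported global minimisers for the interaction energy, {\it Arch.
Ration. Mech. Anal.} {\bf 217} (2015), 1197--1217.

\bibitem{DG} M.~D'Arcangelo and S.~Gnutzmann, Symmetry breaking and phase
transitions in random non-commutative geometries and related random-matrix
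ensembles, arXiv:2601.14141.

\bibitem{GM1} A.~Guionnet and E.~Maurel-Segala, Combinatorial aspects of matrix
models, {\it ALEA} {\bf 1} (2006), 241--279.

\bibitem{GM2} A.~Guionnet and E.~Maurel-Segala, Matrix models at low
temperature, arXiv:2210.05239.

\bibitem{GS} A.~Guionnet and D.~Shlyakhtenko, Free diffusions and matrix models
with strictly convex interaction, {\it Geom. Funct. Anal.} {\bf 18} (2009),
1875--1916.

\bibitem{Hi} F.~Hiai, Free analog of pressure and its Legendre transform,
{\it Comm. Math. Phys.} {\bf 255} (2005), 229--252; arXiv:math/0403210.

\bibitem{HU} F.~Hiai and Y.~Ueda, Orbital free pressure and its Legendre
transform, {\it Comm. Math. Phys.} {\bf 334} (2015), 275--300.

\bibitem{Is} R.~B.~Israel, {\it Convexity in the Theory of Lattice Gases},
Princeton Univ. Press, 1979.

\bibitem{IP} R.~B.~Israel and R.~R.~Phelps, Some convexity questions arising in
statistical mechanics, {\it Math. Scand.} {\bf 54} (1984), 133--156.

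\bibitem{JLS} D.~Jekel, W.~Li and D.~Shlyakhtenko, Tracial smooth functions of
non-commuting variables and the free Wasserstein manifold, {\it Dissertationes
Math.} {\bf 580} (2022); arXiv:2101.06572.

\bibitem{Ju} K.~Jung, Amenability, tubularity, and embeddings into
$\mathcal R^\omega$, {\it Math. Ann.} {\bf 338} (2007), 241--248.

\bibitem{KM} M.~Kapovich and J.~J.~Millson, Universality theorems for
configuration spaces of planar linkages, {\it Topology} {\bf 41} (2002),
1051--1107.

\bibitem{Mn} N.~E.~Mn\"ev, The universality theorems on the classification
problem of configuration varieties and convex polytopes varieties, in
{\it Topology and Geometry---Rohlin Seminar}, Lecture Notes in Math. 1346,
Springer, 1988, pp.~527--543.

\bibitem{Sa} S.~Sakai, {\it $C^*$-Algebras and $W^*$-Algebras}, Springer, 1971.

\bibitem{Ts} B.~S.~Tsirelson, Quantum analogues of the Bell inequalities. The
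case of two spatially separated domains, {\it J. Soviet Math.} {\bf 36} (1987),
557--570.

\bibitem{V2} D.~Voiculescu, The analogues of entropy and of Fisher's
information measure in free probability theory, II, {\it Invent. Math.}
{\bf 118} (1994), 411--440.

\bibitem{V3} D.~Voiculescu, The analogues of entropy and of Fisher's
information measure in free probability theory, III: The absence of Cartan
subalgebras, {\it Geom. Funct. Anal.} {\bf 6} (1996), 172--199.

\bibitem{V4} D.~Voiculescu, The analogues of entropy and of Fisher's
information measure in free probability theory, IV: Maximum entropy and
freeness, in {\it Free Probability Theory}, Fields Inst. Commun. 12, Amer.
Math. Soc., 1997, pp.~293--302.

\bibitem{Vs} D.~Voiculescu, Free entropy, {\it Bull. London Math. Soc.}
{\bf 34} (2002), 257--278.

\end{thebibliography}

\end{document}
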